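\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\scA}{\mathcal{A}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{A short proof of the shift isomorphisms\\ for Coxeter multiarrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Abe and Yoshinaga on
Coxeter multiarrangements with quasi-constant multiplicities.
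One Jacobian matrix gives all the isomorphisms, and Euler's identity
at an eigenvector of a Coxeter element shows that it is nonsingular.
Terao's freeness theorem is not assumed, and follows as a corollary.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $W$ be a finite group generated by reflections and acting
irreducibly on a Euclidean space $(V,I)$ of dimension $\ell$. Write $h$
for its Coxeter number and $\scA$ for its set of reflecting hyperplanes.
Take orthonormal coordinates $x_1,\ldots,x_\ell$, and put
$S=\bC[x_1,\ldots,x_\ell]$ and $\partial_i=\partial/\partial x_i$.
For $H\in\scA$ let $\alpha_H$ be a linear form of length one with kernel
$H$. A multiplicity $m:\scA\to\bZ_{\geq0}$ determines the polynomial
$Q(\scA,m)=\prod_H\alpha_H^{m(H)}$ and Ziegler's modules \cite{zie}
\begin{align*}
D(\scA,m)&=\{\theta\in\Der(S)\mid
 \theta(\alpha_H)\in\alpha_H^{m(H)}S\text{ for all }H\},\\
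\Omega^1(\scA,m)&=\Bigl\{\omega\in\tfrac{1}{Q(\scA,m)}
 \textstyle\bigoplus_i S\,dx_i\Bigm|
 d\alpha_H\wedge\omega\text{ is regular along }H\text{ for all }H\Bigr\}.
\end{align*}
Both are graded by the degree of the coefficients. Shifts of a graded
module $F$ are defined by $F(n)_d=F_{n+d}$.

The multiplicities $2k\pm m$ with $m:\scA\to\{0,1\}$ are called
\textit{quasi-constant}. Our aim is a short proof of the following
result.

\begin{theorem}[Abe--Yoshinaga {\cite[Theorem 2]{ay}}]
\label{thm:main}
For every $m:\scA\to\{0,1\}$ and every integer $k\geq0$ there are
isomorphisms of graded $S$-modules
\begin{itemize}
\item[(1)] $D(\scA,2k+m)\cong D(\scA,m)(-kh)$,
\item[(2)] $D(\scA,2k-m)\cong\Omega^1(\scA,m)(-kh)$,
\item[(3)] $\Hom_S\bigl(D(\scA,2k\pm m)(kh),S\bigr)\cong D(\scA,2k\mp m)(kh)$.
\end{itemize}
In (2) and (3) it is understood that $2k-m\geq0$.
\end{theorem}

The proof in \cite{ay} rests on two substantial results. The first is
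Terao's basis for constant multiplicities \cite{ter}. It is built from
the Jacobian matrix $J$ of $D^kx_1,\ldots,D^kx_\ell$, where $D$ is the
primitive derivation, and the hard point is that $\det J\neq0$. Terao
proves this by induction through auxiliary matrices, using the structure
of the first of them found by Solomon and Terao \cite{st}. The second is
K.~Saito's Hodge decomposition \cite{sai-lin}, which is used, as in
\cite{yos}, to invert the covariant derivative along $D$. Later
treatments of constant multiplicities also cover complex reflection
groups. They rely on flat invariants \cite{hmrs}, or on quasi-invariants
and rational Cherednik algebras \cite{aefy}.

We use none of these results, and we do not need the Saito--Ziegler
criterion. The only inputs are the textbook facts (C1)--(C3) of
\S\ref{sec:terao}. The point is that $D$ is proportional to the Euler
vector field along a regular eigenline of a Coxeter element. This
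diagonalizes $J$ on that line, for all $W$ and $k$ at once
(Lemma \ref{lem:det}). A parity check along each hyperplane then shows
that $J$ itself gives both (1) and (2).

Several ingredients come from earlier work. The matrix $J$, and the
fact that $\det J$ is a nonzero multiple of $Q(\scA,2k)^{-1}$, are due to
\cite{st} for $k=1$ and to \cite{ter} in general. Multiplicities of both
signs, their duality, and the extension of Theorem \ref{thm:main} to
values in $\{-1,0,1\}$ are due to Abe \cite{abe}. Parity arguments like
that of Lemma \ref{lem:pole} occur in \cite{abe,at}. Regular eigenvectors
are an established tool in the study of $D$ and of flat invariants; see
\cite{sai-lin}, \cite[Lemma 4]{yos}, \cite[Remark 9]{ay} and \cite{sat}.
What is new, to our knowledge, is the proof of Lemma \ref{lem:det} and the
direct route from it to Theorem \ref{thm:main}.

In \S\ref{sec:terao} we describe the modules one hyperplane at a time and
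define $J$. In \S\ref{sec:main} we prove the shift isomorphism, and in
\S\ref{sec:concl} we read off Theorem \ref{thm:main}.

\section{Logarithmic modules and Terao's matrix}
\label{sec:terao}

Put $Q=\prod_H\alpha_H$. Let $K$ be the fraction field of $S$, and let
$S_H\subset K$ be the ring of functions without a pole along $H$. Then
\begin{equation}
\label{eq:cap}
S=S[Q^{-1}]\cap\bigcap_{H\in\scA}S_H.
\end{equation}
Using $I$, we identify the vector field $\sum f_i\partial_i$ with the
form $\sum f_i\,dx_i$, and write either as the column $(f_i)\in K^\ell$.
Orthonormal coordinates are \textit{adapted to $H$} if $x_1=\alpha_H$.
In such coordinates we put $T=\diag(x_1,1,\ldots,1)$.

\begin{definition}[cf.\ \cite{abe}]
\label{def:L}
For $\mu:\scA\to\bZ$, let $L(\mu)$ be the graded $S$-module of all
$\theta\in S[Q^{-1}]^\ell$ such that, for every $H\in\scA$,
$$
\theta\in T^{\mu(H)}S_H^\ell\quad\text{in coordinates adapted to }H.
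$$
The condition does not depend on the choice of $x_2,\ldots,x_\ell$.
\end{definition}

The following properties are standard \cite{sai-log,zie,abe} and do not
involve $W$. We include the proof for completeness.

\begin{proposition}
\label{prop:L}
\mbox{}
\begin{itemize}
\item[(1)] If $m\geq0$, then $L(m)=D(\scA,m)$ and $L(-m)=\Omega^1(\scA,m)$.
\item[(2)] For every $\mu$, the pairing $I$ identifies $L(-\mu)$ with
$\Hom_S(L(\mu),S)$.
\end{itemize}
\end{proposition}

\begin{proof}
In adapted coordinates, $\theta=(f_i)$ satisfies $\theta(\alpha_H)=f_1$
and $d\alpha_H\wedge\theta=\sum_{i\geq2}f_i\,dx_1\wedge dx_i$. So (1)
follows from (\ref{eq:cap}).

By (\ref{eq:cap}) we also have $I(L(-\mu),L(\mu))\subset S$. Conversely,
take coordinates adapted to $H$ and $N\geq\max|\mu|$. The columns of
$(Q/\alpha_H)^NT^{\mu(H)}$ lie in $L(\mu)$ and form a $K$-basis of
$K^\ell$. Thus any homomorphism $L(\mu)\to S$ is $I(\eta,\cdot\,)$ for a
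unique $\eta\in K^\ell$. Evaluating it on these columns shows that $\eta$
lies in $S[Q^{-1}]^\ell$ and in $T^{-\mu(H)}S_H^\ell$. As $H$ is
arbitrary, $\eta\in L(-\mu)$.
\end{proof}

We use three classical facts about $W$; see \cite[Ch.~V, \S\S5--6]{bou}
or \cite[\S\S3.5, 3.13, 3.16--3.19]{hum}.
\begin{itemize}
\item[(C1)] $S^W=\bC[P_1,\ldots,P_\ell]$ with $P_i$ homogeneous, and
$\det(\partial_iP_j)\in\bC^\times Q$.
\item[(C2)] The degrees $d_i=\deg P_i$ are at least $2$, and can be
numbered so that $d_i<d_\ell=h$ for $i<\ell$. Moreover $2|\scA|=\ell h$.
\item[(C3)] A Coxeter element has an eigenvector $v\in V\otimes\bC$ whose
eigenvalue $\zeta$ is a primitive $h$-th root of unity and which
satisfies $Q(v)\neq0$.
\end{itemize}

Let $M$ be the inverse of the matrix $(\partial_iP_j)$, and put
$\partial/\partial P_i=\sum_jM_{ij}\partial_j$. By (C1), the entry
$M_{ij}=\partial x_j/\partial P_i$ lies in $Q^{-1}S$ and is homogeneous
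of degree $1-d_i$. A derivation of $K$ over $\bC$ is determined by its
values on $P_1,\ldots,P_\ell$. Hence the $\partial/\partial P_i$ commute
with each other and with $W$, and the Euler vector field is
\begin{equation}
\label{eq:euler}
\sum_{i=1}^\ell x_i\partial_i=\sum_{i=1}^\ell d_iP_i\frac{\partial}{\partial P_i}.
\end{equation}
The \textit{primitive derivation} is $D=\partial/\partial P_\ell$. It
preserves $S[Q^{-1}]$ and lowers degrees by $h$.

\begin{definition}[cf.\ \cite{ter}]
Fix $k\geq0$. Let $J$ be the $K$-linear endomorphism of $K^\ell$ that
sends $d\alpha$ to $d(D^k\alpha)$ for every linear form $\alpha$. In any
orthonormal coordinates its matrix is
$$
J_{ij}=\partial_i(D^kx_j).
$$
These entries lie in $S[Q^{-1}]$ and are homogeneous of degree $-kh$.
\end{definition}

\section{Main results}
\label{sec:main}

\begin{lemma}
\label{lem:det}
$\det J\neq0$.
\end{lemma}

\begin{proof}
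Take $v$ as in (C3). Every element of $S[Q^{-1}]$ can be evaluated at
$v$. Invariance gives $P_i(v)=P_i(\zeta v)=\zeta^{d_i}P_i(v)$, so
$P_i(v)=0$ for $i<\ell$. If $f\in S[Q^{-1}]$ is homogeneous of degree
$n$, then (\ref{eq:euler}) gives
$$
nf(v)=hP_\ell(v)\,(Df)(v).
$$
The case $f=Q$ shows that $P_\ell(v)\neq0$, so we may rescale $v$ to make
$hP_\ell(v)=1$. Applying the formula to $f,Df,\ldots,D^{k-1}f$, we get
\begin{equation}
\label{eq:iter}
(D^kf)(v)=f(v)\prod_{r=0}^{k-1}(n-rh).
\end{equation}
Since $\partial/\partial P_i$ commutes with $D$,
$$
(MJ)_{ij}=\frac{\partial}{\partial P_i}(D^kx_j)=D^k(M_{ij}).
$$
Now $M_{ij}$ has degree $1-d_i$, so (\ref{eq:iter}) yields
$$
M(v)J(v)=\diag(c_1,\ldots,c_\ell)\,M(v),
\qquad c_i=\prod_{r=0}^{k-1}(1-d_i-rh).
$$
Each factor $1-d_i-rh$ is negative, and $M(v)$ is invertible. Hence
$\det J(v)=c_1\cdots c_\ell\neq0$.
\end{proof}

\begin{lemma}
\label{lem:pole}
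Let $H\in\scA$ and $e\in\{-1,0,1\}$. In coordinates adapted to $H$, the
matrix $T^{-e}JT^{2k+e}$ has entries in $S_H$.
\end{lemma}

\begin{proof}
Call a rational function \textit{even} if it is fixed by the reflection
$x_1\mapsto-x_1$, and let $R$ be the ring of even elements of $S_H$. A
nonzero even function has even order along $H$, so every even element of
$x_1^{-1}S_H$ lies in $R$. The derivation $D$ commutes with the
reflection and maps $S_H$ into $x_1^{-1}S_H$. Therefore, for $f\in R$,
the functions
$$
x_1Dx_1,\qquad Df,\qquad x_1^{-1}\partial_1f,\qquad \partial_if\quad(i\geq2)
$$
all lie in $R$. By the Leibniz rule, $D(x_1^nR)\subset x_1^{n-2}R$ for
all $n\in\bZ$. Together with $D(R)\subset R$, this gives
$$
D^kx_1\in x_1^{1-2k}R,\qquad D^kx_j\in R\quad(j\geq2).
$$
Differentiate these, and split rows and columns into blocks of sizes $1$
and $\ell-1$. Entry by entry,
$$
J\in\begin{pmatrix}x_1^{-2k}R&x_1R\\ x_1^{1-2k}R&R\end{pmatrix},
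\qquad\text{so}\qquad
T^{-e}JT^{2k+e}\in\begin{pmatrix}R&x_1^{1-e}R\\ x_1^{1+e}R&R\end{pmatrix}.
$$
The exponents $1\pm e$ are nonnegative.
\end{proof}

\begin{theorem}
\label{thm:isom}
For every $\mu:\scA\to\{-1,0,1\}$, the map $J$ restricts to an
isomorphism of graded $S$-modules
$$
J:L(2k+\mu)\longrightarrow L(\mu)(-kh).
$$
\end{theorem}

\begin{proof}
The matrix in Lemma \ref{lem:pole} has determinant $\alpha_H^{2k}\det J$,
which therefore lies in $S_H$. By (\ref{eq:cap}), $Q^{2k}\det J$ is a
polynomial. It is nonzero by Lemma \ref{lem:det}, and its degree is
$2k|\scA|-k\ell h=0$. Thus
$$
\det J\in\bC^\times Q^{-2k}.
$$
It follows that $J$ is invertible over $S[Q^{-1}]$, and that the matrix in
Lemma \ref{lem:pole} is invertible over $S_H$. Taking $e=\mu(H)$, we
obtain
$$
J\bigl(S[Q^{-1}]^\ell\bigr)=S[Q^{-1}]^\ell,\qquad
J\bigl(T^{2k+\mu(H)}S_H^\ell\bigr)=T^{\mu(H)}S_H^\ell\quad(H\in\scA).
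$$
Being a bijection of $K^\ell$, the map $J$ preserves intersections. So
$J(L(2k+\mu))=L(\mu)$ by Definition \ref{def:L}. Finally, $J$ lowers
degrees by $kh$.
\end{proof}

\section{Conclusions}
\label{sec:concl}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:L} (1), assertions (1) and (2) are the cases
$\mu=m$ and $\mu=-m$ of Theorem \ref{thm:isom}. They identify
$D(\scA,2k\pm m)(kh)$ with $L(\pm m)$, so (3) follows from
Proposition \ref{prop:L} (2).
\end{proof}

Explicitly, the pairing in (3) is $(\theta,\eta)\mapsto I(J\theta,J\eta)$.
We also recover Terao's theorem.

\begin{corollary}[Terao \cite{ter}]
The module $D(\scA,2k)$ is free with a basis in degree $kh$. The module
$D(\scA,2k+1)$ is free with a basis in degrees $kh+d_i-1$
$(1\leq i\leq\ell)$.
\end{corollary}

\begin{proof}
Apply $J^{-1}$ to the basis $\partial_1,\ldots,\partial_\ell$ of
$D(\scA,0)$, and to K.~Saito's classical basis $dP_1,\ldots,dP_\ell$ of
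$D(\scA,1)$ (see \cite[Ch.~6]{ot}).
\end{proof}

\begin{remark}
The transposes of the matrices in Lemma \ref{lem:pole} are also
invertible over $S_H$. Taking $e=-m(H)$ and $k\geq1$, we see that the
transpose of $J$, namely $\delta\mapsto\sum_j\delta(D^kx_j)\,dx_j$, maps
$D(\scA,m)$ bijectively onto $\Omega^1(\scA,2k-m)$. Up to a constant
factor, this is the explicit isomorphism $\Phi_k$ of
\cite[Theorem 10]{ay}.
\end{remark}

\begin{example}
In type $B_2$ (compare \cite{ter}) take $P_1=(x^2+y^2)/2$,
$P_2=(x^4+y^4)/4$ and $k=1$. Put $q=xy(x^2-y^2)$. Then $Dx=y/q$,
$Dy=-x/q$, and
$$
J=\frac{1}{q^2}
\begin{pmatrix}y^2(y^2-3x^2)&2x^3y\\ 2xy^3&x^2(x^2-3y^2)\end{pmatrix},
\qquad \det J=-\frac{3}{q^2}.
$$
At $v=2^{-1/4}(1,\sqrt{-1})$ we have $P_1(v)=0$ and $4P_2(v)=1$. The
eigenvalues of $J(v)$ are $-1$ and $-3$, which are the numbers
$c_i=1-d_i$ in the proof of Lemma \ref{lem:det}.
\end{example}

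\end{document}
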